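\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\length}{Length}
\DeclareMathOperator{\inj}{Inj}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the curvature estimate\\
for embedded disks with small mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.5cm}

\begin{abstract}
Bourni and Tinaglia bounded the second fundamental form $A$ at the center of an
embedded geodesic disk in $\R^3$ in terms of $\int|A|^2$, when the mean curvature is
small in $W^{2,2}$ or in $W^{1,p}$, $p>2$. We give a short and elementary proof of
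their theorem. The main step requires no hypothesis on the mean curvature and no
regularity theory: since an embedded surface separates space locally, a bound on
$\int|A|^2$ forces the area ratio of the disk to be at most $\pi+\delta$ at some
scale of definite size.
\end{abstract}

\section{Introduction.}

A bound on the total curvature $\int|A|^2$ of a surface in $\R^3$ does not control
$|A|$ pointwise, even if the surface is minimal, as one sees by rescaling the catenoid
or Enneper's surface. For minimal surfaces it does so if the bound is small, by the
work of Choi and Schoen~\cite{cs}, or if the surface is an embedded disk. The latter
was proved by Schoen and Simon~\cite{ss} in extrinsic balls and by Colding and
Minicozzi~\cite{cm} in intrinsic ones. In~\cite{bt}, Bourni and Tinaglia extended the
intrinsic estimate to surfaces that need not be minimal.

The purpose of this paper is to give a simpler proof of their result,
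\cite[Theorem 1.1]{bt}.

\begin{theorem}\label{main}
For every $C_1>0$ and $p\ge2$ there are constants $C_2=C_2(p,C_1)$ and
$\e_p=\e_p(C_1)>0$ with the following property. Suppose that $\Sigma\subset\R^3$ is an
embedded surface, $0\in\Sigma$, $\inj_\Sigma(0)\ge s>0$,
\[
\int_{\B_s}|A|^2\le C_1,
\]
and that
\begin{itemize}
\item[i.] $p=2$ and $\|H\|^*_{W^{2,2}(\B_s)}\le\e_2$, or
\item[ii.] $p>2$ and $\|H\|^*_{W^{1,p}(\B_s)}\le\e_p$.
\end{itemize}
Then $|A|^2(0)\le C_2s^{-2}$.
\end{theorem}

We write $\B_t(y)$ for the open intrinsic ball, $\B_t=\B_t(0)$, and $r$ for the
intrinsic distance to the origin. The condition $\inj_\Sigma(0)\ge s$ means that
$\exp_0$ is a diffeomorphism from the open disk of radius $s$ onto $\B_s$. The mean
curvature $H$ is the sum of the principal curvatures and, as in~\cite{bt},
\begin{align*}
\|H\|^*_{W^{2,2}(\B_t(y))}&=\int_{\B_t(y)}
 \left(H^2+t^2|\nabla H|^2+t^4|\nabla^2H|^2\right),\\
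\|H\|^*_{W^{1,p}(\B_t(y))}&=\int_{\B_t(y)}
 \left(t^{p-2}|H|^p+t^{2p-2}|\nabla H|^p\right).
\end{align*}
To treat both cases at once, we let $\|H\|^*_{\B_t(y)}$ stand for the first quantity
if $p=2$ and for the second if $p>2$. It is scale invariant and does not increase on
passing to a smaller ball contained in $\B_t(y)$. We denote by $N$ the unit normal, by
$K$ the Gaussian curvature, and by $B_t\subset\R^3$ and $D_t\subset\R^2$ the open
Euclidean ball and disk centered at the origin. Recall that $2K=H^2-|A|^2$,
$2|K|\le|A|^2$ and $|H|\le\sqrt2\,|A|$.

The proofs in~\cite{cm} and~\cite{bt}, and that of the later gradient estimate
in~\cite{bt2}, begin by applying a small curvature regularity theorem throughout an
annulus, which is then almost flat at every point. In~\cite{cm,bt} the annulus is
shown to cross a cylinder along graphical curves, and the disk inside such a curve is
controlled by Rad\'o's theorem, or by estimating the geodesic curvature of the curve.
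In~\cite{bt} the regularity theorem comes from a generalized Simons' inequality and a
generalized mean value inequality.

We use embeddedness in a different way, and before any regularity is known. A
connected surface properly embedded in $B_\rho$ separates $B_\rho$, and therefore
$\int N\cdot e\le\pi\rho^2$ for every unit vector $e$. If $N$ is close to $e$
\emph{on average}, the area is thus at most about $\pi\rho^2$, and for a geodesic disk
with small $\int H^2$ this means that the total curvature is small. No flat annulus,
cylinder or auxiliary curve is needed. A pointwise estimate enters only once, at the
origin, and we obtain it from Cauchy's integral formula. Besides calculus on surfaces,
we use only Morrey's inequality and the Jordan-Brouwer separation theorem.

Several ingredients are borrowed. The choice of a point in Section~\ref{chs} is the
one in~\cite{cs}. Formulas \eqref{length} and \eqref{area} are used in~\cite{cm,bt},
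and our choice of scale is an averaged form of the pigeonhole argument there. The
difference between the area and $\int N\cdot e$ is De Giorgi's excess, see~\cite{gi},
and separation was combined with small mean oscillation of the normal by
Semmes~\cite{se}. For related results on complete surfaces, with no hypothesis on $H$,
see M\"uller and \v Sver\'ak~\cite{ms}.

The paper is organized as follows. In Section~\ref{chs} we treat the case of small
total curvature, Theorem~\ref{small}. Section~\ref{emb} contains the main step, the
area estimate of Theorem~\ref{ratio}. In Section~\ref{end} we combine the two to prove
Theorem~\ref{main}.

\section{Choi-Schoen curvature estimate via Cauchy's formula}\label{chs}

We need only the following form of the Choi-Schoen estimate,
cf.~\cite[Theorem 2.1]{bt}.

\begin{theorem}\label{small}
For every $p\ge2$ there is $\e_0=\e_0(p)\in(0,1]$ such that if
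$\inj_\Sigma(0)>\rho>0$,
\[
\int_{\B_\rho}|A|^2\le\e_0\quad\text{and}\quad\|H\|^*_{\B_\rho}\le1,
\]
then $|A|(0)\le\rho^{-1}$.
\end{theorem}

We first consider a ball on which $|A|$ is already bounded. Let $\alpha=1/2$ if $p=2$
and $\alpha=1-2/p$ if $p>2$. In this section $c$ denotes constants that depend only on
$p$.

\begin{lemma}\label{cauchy}
Suppose that $\B_1(y)$ has compact closure in $\Sigma\setminus\partial\Sigma$, that
$|A|\le1$ on $\B_1(y)$ and that $\|H\|^*_{\B_1(y)}\le1$. Then for $0<t<1/2$
\[
|A|(y)\le\frac2t\left(\int_{\B_1(y)}|A|^2\right)^{1/2}+ct^\alpha .
\]
\end{lemma}

\begin{proof}
Since $|A|\le1$, a neighborhood of $y$ in $\B_1(y)$ is the graph of a function $u$
over $D_{1/2}\subset T_y\Sigma$, with $Du(0)=0$, $|Du|\le1$ and $|D^2u|\le3|A|\le3$.
This standard fact is recalled in the Appendix. In the coordinate $z=x_1+ix_2$ on
$D_{1/2}$, the metric is comparable to the Euclidean one and the Christoffel symbols
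$u_ku_{ij}/W^2$ are bounded, where $W=\sqrt{1+|Du|^2}$. Hence the Euclidean $W^{2,2}$
norm (if $p=2$) or $W^{1,p}$ norm (if $p>2$) of $H$ on $D_{1/2}$ is at most $c$. Both
spaces embed in $C^{0,\alpha}(D_{1/2})$ by Morrey's inequality
\cite[Theorem 7.26]{gt}, so $|H(z)-H(0)|\le c|z|^\alpha$. Moreover,
$H=W^{-1}\Delta u-W^{-3}u_iu_ju_{ij}$ and $|Du|\le3|z|$ give
$|\Delta u-H|\le c|z|^2$. Therefore
\begin{equation}\label{trace}
|\Delta u(z)-\Delta u(0)|\le c|z|^\alpha .
\end{equation}

By Stokes' theorem, and since $d\bar z=-t^2z^{-2}dz$ along $\partial D_t$, the mean of
$u_{zz}$ over $D_t$ is
\[
m(t):=\frac1{\pi t^2}\int_{D_t}u_{zz}
=\frac{i}{2\pi t^2}\int_{\partial D_t}u_z\,d\bar z
=\frac1{2\pi i}\int_{\partial D_t}\frac{u_z}{z^2}\,dz .
\]
Apply Stokes' theorem again on $D_t\setminus D_\tau$. As $4u_{z\bar z}=\Delta u$ and
$z^{-2}$ has mean zero on circles about the origin, we get
\[
m(t)-m(\tau)=\frac1{4\pi}\int_{D_t\setminus D_\tau}
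\frac{\Delta u(z)-\Delta u(0)}{z^2}.
\]
Letting $\tau\to0$ and using \eqref{trace} gives $|m(t)-u_{zz}(0)|\le ct^\alpha$. By
\eqref{trace}, the mean of $\Delta u$ over $D_t$ is also within $ct^\alpha$ of
$\Delta u(0)$. The entries of $D^2u$ are linear combinations of $\Delta u$ and the
real and imaginary parts of $4u_{zz}=u_{11}-u_{22}-2iu_{12}$. Hence
\[
|A|(y)=|D^2u(0)|\le\frac1{\pi t^2}\int_{D_t}|D^2u|+ct^\alpha,
\]
and we conclude using $|D^2u|\le3|A|$ and the Cauchy-Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{small}]
Let $y$ be a maximum point of $(\rho-r)|A|$ on $\overline{\B}_\rho$. If the conclusion
fails, the maximum exceeds $1$, so that $\sigma:=(2|A|(y))^{-1}<(\rho-r(y))/2$. On
$\B_\sigma(y)$ we then have $\rho-r>(\rho-r(y))/2$, and thus
$|A|\le2|A|(y)=\sigma^{-1}$. After rescaling so that $\sigma=1$, Lemma~\ref{cauchy}
gives
\[
\frac12=|A|(y)\le\frac{2\sqrt{\e_0}}{t}+ct^\alpha .
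\]
Fix $t=t(p)\in(0,1/2)$ with $ct^\alpha<1/4$. For $\e_0=(t/8)^2$ this is a
contradiction.
\end{proof}

\section{Embeddedness and Area}\label{emb}

In this section we prove that an embedded geodesic disk with bounded total curvature
has a scale of definite size at which its area ratio is not much larger than that of a
plane. Nothing is assumed about the mean curvature.

\begin{theorem}\label{ratio}
For all $C_1,\delta>0$ there is $\lambda=\lambda(C_1,\delta)>0$ with the following
property. If $\Sigma\subset\R^3$ is embedded, $\inj_\Sigma(0)\ge s>0$ and
$\int_{\B_s}|A|^2\le C_1$, then for some $\rho\in(\lambda s,s/2)$
\[
\area\B_\rho\le(\pi+\delta)\rho^2 .
\]
\end{theorem}

The proof uses two lemmas. The first is where embeddedness enters.

\begin{lemma}\label{flux}
Let $S$ be a connected surface without boundary and of finite area, embedded in
$B_\rho$ as a relatively closed subset, with unit normal $N$. Then for every unit
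vector $e$
\[
\int_SN\cdot e\le\pi\rho^2 .
\]
\end{lemma}

\begin{proof}
For $z\in D_\rho\subset e^\perp$, let $\ell_z$ be the chord of $B_\rho$ through $z$ in
the direction $e$. By Sard's theorem and the area formula, almost every $\ell_z$ meets
$S$ transversally in finitely many points, and
\[
\int_SN\cdot e=\int_{D_\rho}\ \sum_{x\in S\cap\ell_z}\sign(N(x)\cdot e).
\]
By the Jordan-Brouwer theorem \cite[Section 4.4]{hi}, $B_\rho\setminus S$ has exactly
two components, one on each side of $S$. A transversal chord alternately enters and
leaves the component into which $N$ points. Thus the signs in the sum alternate, and
the sum is at most $1$.
\end{proof}

The second lemma collects three consequences of the Jacobi equation. From now on
$M:=2\pi+C_1/2$.

\begin{lemma}\label{polar}
If $\inj_\Sigma(0)\ge s$ and $\int_{\B_s}|A|^2\le C_1$, then for $0<t<s$ and
$f\in C^1(\overline\B_t)$
\begin{gather}
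\length\partial\B_t\le Mt,\label{length}\\
\area\B_t-\pi t^2=\frac14\int_{\B_t}(t-r)^2\left(|A|^2-H^2\right),\label{area}\\
\left|\,t\int_{\partial\B_t}f-\int_{\B_t}(2f+rf_r)\right|
\le\frac t2\,\sup|f|\int_{\B_t}r|A|^2 .\label{parts}
\end{gather}
\end{lemma}

\begin{proof}
In geodesic polar coordinates the metric is $dr^2+J^2d\theta^2$, where $J>0$ for
$0<r<s$, $J_{rr}=-KJ$, $J(0,\theta)=0$ and $J_r(0,\theta)=1$. Hence
$J(t,\theta)=t-\int_0^t(t-r)KJ\,dr$, and
\[
\length\partial\B_t=2\pi t-\int_{\B_t}(t-r)K .
\]
This gives \eqref{length} and, upon integration in $t$, \eqref{area}. Next,
$(rJ_r-J)_r=-rKJ$ shows that at every radius in $(0,t]$
\[
\int_0^{2\pi}|rJ_r-J|\,d\theta\le\int_{\B_t}r|K|\le\frac12\int_{\B_t}r|A|^2 .
\]
Now \eqref{parts} follows by integrating $(rfJ)_r=(2f+rf_r)J+f\,(rJ_r-J)$ over
$[0,t]\times[0,2\pi]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ratio}]
Let $\eta=\min\{\frac1{10},\frac{\delta}{4M}\}$ and
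$\lambda=\frac12\exp(-2MC_1/\eta^2)$. By Fubini's theorem,
\[
\int_0^s\left(t\int_{\partial\B_t}|A|^2+\frac1t\int_{\B_t}r|A|^2\right)\frac{dt}t
\le2C_1 ,
\]
so the expression in parentheses is at most $\eta^2/M$ for some $t\in(2\lambda s,s)$.
Rescale so that $t=1$. We will prove the theorem with $\rho=1/2$. By \eqref{length},
both $L:=\length\partial\B_1$ and $\int_{\B_1}r^{-1}$ are at most $M$. Hence, using
the Cauchy-Schwarz inequality,
\begin{equation}\label{good}
\int_{\B_1}r|A|^2\le\eta,\qquad\int_{\B_1}|A|\le\eta,\qquad
\int_{\partial\B_1}|A|\le\eta .
\end{equation}
Taking $f=1$ in \eqref{parts} gives $|L-2\area\B_1|\le\eta/2$. If $L<1$, then
$\area\B_{1/2}\le\area\B_1<\pi/4$ and we are done, so assume that $L\ge1$.

We first show that \emph{$\partial\B_1$ lies outside $B_{1/2}$}. The position vector
$x$ satisfies $|x|\le1$ on $\overline\B_1$, and its tangential part satisfies
$\dvg_\Sigma x^T=2+H\,x\cdot N$. By the divergence theorem and \eqref{good},
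\[
\int_{\partial\B_1}|x|\ge\int_{\partial\B_1}x\cdot\nabla r
\ge2\area\B_1-\sqrt2\int_{\B_1}|A|\ge L-2\eta .
\]
Thus the nonnegative function $1-|x|$, which is $1$-Lipschitz in arclength, has
integral at most $2\eta<1/4$ over $\partial\B_1$. If it were at least $1/2$ at some
point, its integral over the arc of length $1$ centered there would be at least $1/4$.
Hence $|x|>1/2$ on $\partial\B_1$.

Next we show that \emph{$N$ is almost constant on average}. Let $e$ be the value of
$N$ at some point of $\partial\B_1$ and let $f=1-N\cdot e$. Then $0\le f\le2$ and
$|\nabla f|\le|A|$. Since $f$ vanishes at a point of the circle $\partial\B_1$,
\eqref{good} gives $f\le\eta$ on all of it. By \eqref{parts} and \eqref{good},
\begin{equation}\label{tilt}
2\int_{\B_1}f\le\int_{\partial\B_1}f+\int_{\B_1}|A|+\int_{\B_1}r|A|^2
\le(M+2)\eta\le2M\eta .
\end{equation}

Finally, let $S$ be the component of $\B_1\cap B_{1/2}$ through the origin. It
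contains $\B_{1/2}$, because $|x|\le r$. It is closed in $B_{1/2}$, because
$\overline\B_1$ is compact and $\partial\B_1$ lies outside $B_{1/2}$.
Lemma~\ref{flux} and \eqref{tilt} therefore give
\[
\area\B_{1/2}\le\area S=\int_SN\cdot e+\int_Sf\le\frac\pi4+M\eta
\le\frac{\pi+\delta}4 .\qedhere
\]
\end{proof}

\section{Bourni-Tinaglia curvature estimate}\label{end}

It remains to observe that, by \eqref{area}, the area estimate of
Theorem~\ref{ratio} supplies the hypothesis of Theorem~\ref{small}.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\e_0=\e_0(p)$ be as in Theorem~\ref{small}. Set $\e_2=\e_0/8$ if $p=2$, and
$\e_p=(\e_0/(8M))^{p/2}$ if $p>2$. In both cases
\[
\int_{\B_s}H^2\le\frac{\e_0}8 .
\]
For $p=2$ this is part of the hypothesis. For $p>2$, \eqref{length} gives
$\area\B_s\le Ms^2$, so by H\"older's inequality
$\int_{\B_s}H^2\le M^{1-2/p}\e_p^{2/p}\le\e_0/8$.

Let $\lambda$ and $\rho$ be given by Theorem~\ref{ratio} with $\delta=\e_0/32$. By
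\eqref{area},
\[
\int_{\B_{\rho/2}}|A|^2\le\frac4{\rho^2}\int_{\B_\rho}(\rho-r)^2|A|^2
\le16\left(\frac{\area\B_\rho}{\rho^2}-\pi\right)+4\int_{\B_\rho}H^2\le\e_0 .
\]
Since also $\|H\|^*_{\B_{\rho/2}}\le\e_p\le1$, Theorem~\ref{small} applies to
$\B_{\rho/2}$ and yields
\[
|A|^2(0)\le4\rho^{-2}\le4\lambda^{-2}s^{-2}.
\]
This proves the theorem with $C_2=4\lambda^{-2}$.
\end{proof}

\begin{remark}
No compactness argument was used, so all the constants are computable. The proof also
shows that in case (i) the threshold $\e_2$ can be chosen independently of $C_1$.
\end{remark}

\section{Appendix}

For completeness, we prove the standard fact used in Lemma~\ref{cauchy}.

\begin{lemma}
Suppose that $\B_1(y)$ has compact closure in $\Sigma\setminus\partial\Sigma$ and that
$|A|\le1$ on $\B_1(y)$. Then a neighborhood of $y$ in $\B_1(y)$ is the graph of a
function $u$ over $D_{1/2}\subset T_y\Sigma$, with $Du(0)=0$, $|Du|\le1$ and
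$|D^2u|\le3|A|$.
\end{lemma}

\begin{proof}
Since $|\nabla N|\le1$, the tangent planes of $\B_{\pi/4}(y)$ make an angle less than
$\pi/4$ with $T_y\Sigma$. On this ball the orthogonal projection to $T_y\Sigma$ is
therefore a local diffeomorphism that shortens curves by a factor of at most $\sqrt2$.
As $\sqrt2/2<\pi/4$, every radius of $D_{1/2}$ lifts to a path in $\B_{\pi/4}(y)$
starting at $y$. The lifts vary continuously, and so they sweep out a smooth graph
with $Du(0)=0$ and $|Du|\le1$. On this graph $A_{ij}=u_{ij}/W$, and the eigenvalues of
the metric are $1$ and $W^2=1+|Du|^2\le2$. Hence $|D^2u|\le W^3|A|\le3|A|$.
\end{proof}

\end{document}
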